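\documentclass[envcountsame]{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\Lang}{\mathsf{L}}
\newcommand{\Bset}{\mathbb{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\true}{\mathbf{tt}}
\newcommand{\false}{\mathbf{ff}}
\newcommand{\aft}{\mathit{af}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Sl}{\mathcal{P}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\M}{\mathcal{T}}
\newcommand{\Up}{\mathit{Up}}
\newcommand{\Dn}{\mathit{Dn}}
\newcommand{\Ded}{\mathit{Ded}}
\newcommand{\proofof}[1]{\par\medskip\noindent\textbf{Proof of #1.}\ }

\title{From LTL to Deterministic Automata:\\ Optimal Size and Polynomially Many Priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
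We translate an LTL formula with $n$ temporal subformulae into a deterministic parity automaton with $2^{O(2^n/\sqrt n)}$ states. This improves on the bound $2^{O(n2^n)}$ given by determinization, and is optimal up to the constant in the exponent. The number of priorities of the automaton, and hence its number of Rabin pairs, is at most cubic in the length of the formula, whereas earlier bounds were exponential. If equal subformulae are counted only once, then $O(2^{n/2})$ priorities suffice, and this is optimal too. The two optimal bounds also hold for the determinization of very weak alternating automata.
\end{abstract}

\section{Introduction}

Reactive synthesis and probabilistic model checking start by translating a formula of linear temporal logic (LTL) into a deterministic $\omega$-automaton. Their cost then depends on two parameters of the automaton: the number of states, and the number of Rabin pairs or priorities.

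Esparza and K\v ret\'insk\'y \cite{EK14} showed that every formula can be translated into a deterministic generalized Rabin automaton directly, without Safra's construction \cite{Saf88}. Their automaton consists of a \emph{master}, which tracks the formula that is still to be satisfied, and \emph{slaves}, which determine the behaviour of subformulae in the limit. Only a triple exponential bound was shown for it. Later direct translations have $2^{2^{O(n)}}$ states and exponentially many pairs or priorities \cite{EKS20,EKRS22,ERS24,EhK26}. They are optimal in the sense that two exponentials are needed \cite{KR10}. As far as we know, the best explicit bound for a formula with $n$ temporal subformulae is $2^{O(n2^n)}$ states. It is obtained by determinizing the tableau \cite{VW94} of the formula with the construction of \cite{SV12}.

In this paper we improve the bounds on both parameters, with a single deterministic parity automaton (DPA). Let a formula in negation normal form have $n$ distinct temporal subformulae, and $m$ occurrences of temporal operators other than $\X$. Both numbers are at most its length. Our DPA has
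\[ 2^{O(2^n/\sqrt n)} \text{ states} \qquad\text{and}\qquad O\big(\min\{m^3,\,2^{n/2}\}\big) \text{ priorities.} \]
The first bound is polynomial in the worst-case size of the master alone, and no deterministic automaton can do better. The bound $2^{n/2}$ is tight up to a constant factor. We do not know whether the exponent $3$ is optimal.

The bounds on priorities come from counting how often the truth of a subformula can change along a sequence of words, each containing all the finite factors of the previous one. The same count shows that, although three subformulae have eight possible limit behaviours, an automaton needs to follow only six hypotheses about them at a time. This gives the bound on states. Our slave determines the values of the three innermost subformulae, and delegates the others to six copies of a smaller slave. Removing three subformulae divides the memory needed to describe a finite word by about eight, so the total memory is a geometric series.

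The paper proceeds in stages. Section~\ref{sec:ltl} represents letters as monotone maps. Section~\ref{sec:prio} bounds the number of priorities. Section~\ref{sec:slaves} constructs the slaves, and Section~\ref{sec:main} adds the master and proves the main theorem. Section~\ref{sec:vwaa} treats very weak alternating automata, and Section~\ref{sec:lower} gives the lower bounds. The longer proofs are in the Appendix.

\paragraph{Related work}
The function $\aft$ and the master are taken from \cite{EK14}. Classifying words by the limit behaviour of their fixpoint subformulae, and replacing subformulae by constants accordingly, is the idea behind the Master Theorem \cite{EKS20} and the normal form of \cite{ERS24}. The translations of \cite{ALP24,LP26} extend it to past operators, which we do not consider. Our canonical solutions are the runs of the backward deterministic automaton of a formula \cite{CM03,PW17}. Cutting a word into blocks and treating the blocks as letters is familiar from Wilke's proof that LTL captures the aperiodic languages \cite{Wil99}.

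That nested cycles determine the number of priorities is due to Wagner \cite{Wag79}. Lemma~\ref{lem:relabel} is a many-coloured version of the relabelling of Carton and Maceiras \cite{CM99}; see also \cite{CCFL24}. These results, like the translation of \cite{EhK26}, produce the least number of priorities for a given language, but do not say how large this number is for a formula. Polynomial bounds for trees of adaptive queries occur in complexity theory in \cite{Got95}. Our lower bound on states is a variant of one by Alur and La Torre \cite{AL04}, and we include it to show that the upper bound is tight.

\section{Linear Temporal Logic}\label{sec:ltl}

We write $\Bset=\{0,1\}$, and $[P]\in\Bset$ for the truth value of a statement $P$. Vectors are ordered componentwise, and $x_{<i}$, $x_{\le i}$, $x_{>i}$ denote the obvious parts of a vector $x$. ``Almost all'' means all but finitely many. A word $w$ has letters $w[0],w[1],\ldots$ and suffixes $w_t=w[t]w[t+1]\cdots$.

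\begin{definition}[LTL]
Formulae over a finite set $Ap$ of propositions are given by
\[ \varphi ::= \true\mid\false\mid a\mid\neg a\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\X\varphi\mid\varphi\U\varphi\mid\varphi\R\varphi \]
with the usual semantics on $(2^{Ap})^\omega$. We put $\F\beta=\true\U\beta$ and $\G\beta=\false\R\beta$, so that $\alpha\R\beta\equiv\G\beta\vee\beta\U(\alpha\wedge\beta)$. The \emph{dual} $\overline\varphi$ is the negation of $\varphi$ in this syntax.
\end{definition}

\begin{definition}[Size parameters]
A formula is \emph{temporal} if its top operator is $\X$, $\U$ or $\R$, and a \emph{fixpoint formula} if it is $\U$ or $\R$. We denote by $n(\varphi)$ and $k(\varphi)$ the numbers of distinct temporal and fixpoint subformulae of $\varphi$, and by $m(\varphi)$ the number of occurrences of $\U$ and $\R$ in its syntax tree.
\end{definition}

Pushing negations inwards does not change the number of occurrences of temporal operators. So bounds in terms of the length also hold when negation is unrestricted. Other finite alphabets are encoded with one proposition per letter.

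A DPA is a finite, complete, deterministic transition system with an initial state and a priority on each transition. It accepts a word if the least priority seen infinitely often is even.

\subsection{Steps and canonical solutions}

\begin{definition}
A \emph{step} of dimension $d$ is a monotone map $\tau\colon\Bset^d\to\Bset^d$ such that $\tau(x)_i$ depends only on $x_{\le i}$. The set of these steps is $\St_d$. A \emph{type} is a vector $\theta\in\{\U,\R\}^d$. The \emph{default} of coordinate $i$ is $0$ if $\theta_i=\U$, and $1$ if $\theta_i=\R$.
\end{definition}

Steps are closed under composition. Let $\Ded(i)$ be the number of monotone Boolean functions of $i$ variables. Hansel \cite{Han66} proved $\Ded(i)\le 3^{\binom{i}{\lfloor i/2\rfloor}}$, and so
\begin{equation}\label{eq:steps}
\log|\St_d|=\sum_{i=1}^d\log \Ded(i)=O(2^d/\sqrt d).
\end{equation}

\begin{definition}
A \emph{solution} of a word $\tau_0\tau_1\cdots$ over $\St_d$ is a sequence of vectors with $x(t)=\tau_t(x(t+1))$ for all $t$. Time $t$ \emph{sets} coordinate $i$ if the map $b\mapsto\tau_t(x_{<i}(t+1),b)_i$ is constant. The solution is \emph{canonical} for $\theta$ if $x_i(t)$ is the default whenever no time $t'\ge t$ sets $i$.
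\end{definition}

A monotone map on $\Bset$ is constant or the identity. So in a canonical solution $x_i(t)$ is the constant of the first time $t'\ge t$ that sets $i$, or the default if there is no such time. By induction on $i$, there is exactly one canonical solution.

\subsection{The function $\aft$}

Let $\psi_1,\ldots,\psi_n$ be the temporal subformulae of $\varphi$, each listed after its own subformulae. Put $\hat\psi_i=\alpha$ if $\psi_i=\X\alpha$, and $\hat\psi_i=\psi_i$ otherwise. Let $\theta_i=\R$ if $\psi_i$ is an $\R$-formula, and $\theta_i=\U$ otherwise.

\begin{definition}
For a subformula $\chi$ of $\varphi$ and a letter $\nu$ we define a monotone function $\aft(\chi,\nu)\colon\Bset^n\to\Bset$. Constants and literals are evaluated in $\nu$, the function $\aft$ commutes with $\wedge$ and $\vee$, and
\[ \aft(\psi_i,\nu)=\begin{cases}
x_i & \text{if } \psi_i=\X\alpha,\\
\aft(\beta,\nu)\vee(\aft(\alpha,\nu)\wedge x_i) & \text{if } \psi_i=\alpha\U\beta,\\
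\aft(\beta,\nu)\wedge(\aft(\alpha,\nu)\vee x_i) & \text{if } \psi_i=\alpha\R\beta.
\end{cases}\]
The step $\tau_\nu\in\St_n$ is given by $\tau_\nu(x)_i=\aft(\hat\psi_i,\nu)(x)$.
\end{definition}

\begin{lemma}\label{lem:af}
Let $w$ be a word and $x_i(t)=[w_t\models\hat\psi_i]$. For every subformula $\chi$ we have $[w_t\models\chi]=\aft(\chi,w[t])(x(t+1))$, and $x$ is the canonical solution of $\tau_{w[0]}\tau_{w[1]}\cdots$.
\end{lemma}
\begin{proof}
The identity follows from the expansion laws by structural induction, and it shows that $x$ is a solution. The coordinate of an $\X$-formula is set at all times. If the coordinate of $\alpha\U\beta$ is not set at $t'$, then $w_{t'}\not\models\beta$. If this is so for all $t'\ge t$, then $w_t\not\models\alpha\U\beta$. The case of $\R$ is dual. \qed
\end{proof}

\begin{example}
For $\varphi=\G(b\U c)$ we have $\tau_{\{b\}}(x)=(x_1,x_1\wedge x_2)$ and $\tau_{\{c\}}(x)=(1,x_2)$. The word $\{b\}^\omega$ has three solutions, constantly equal to $(0,0)$, $(1,0)$ and $(1,1)$. The first is canonical. The canonical solution of $(\{b\}\{c\})^\omega$ is constantly $(1,1)$.
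\end{example}

\section{DPAs with few priorities}\label{sec:prio}

We show that every DPA for a formula can be relabelled with few priorities. For Section~\ref{sec:slaves} we need a similar result for automata with more than two verdicts, so we begin with these.

\subsection{Classifiers and towers}

\begin{definition}
A \emph{classifier} is a finite, complete, deterministic transition system with an initial state, whose transitions carry a \emph{rank} in $\{1,\ldots,K\}$ and a \emph{colour} from a finite set. The \emph{dominant rank} of a word is the least rank seen infinitely often on its run. The classifier \emph{computes} a function $f$ if, on every word $w$, almost all transitions of the dominant rank in the run have colour $f(w)$.
\end{definition}

A DPA is a classifier for the characteristic function of its language: priority $p$ becomes rank $p+1$ and colour $[p\text{ is even}]$. Conversely, a classifier with colours in $\Bset$ and $K$ ranks becomes a DPA with $2K$ priorities if rank $\ell$ and colour $c$ are replaced by the priority $2\ell-1-c$.

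\begin{definition}
Let a word $u$ lead a classifier to a state $q$, and let $v_1,\ldots,v_K$ be nonempty words leading from $q$ to $q$. For each $j\le K$ let $w^j=v_{i_0}v_{i_1}\cdots$, where $i_0i_1\cdots$ is a sequence over $\{1,\ldots,j\}$ in which every finite sequence over this set occurs infinitely often. We call $(u,w^1,\ldots,w^K)$ a \emph{tower} of height $K$. It is \emph{strict} for $f$ if $f(uw^j)\ne f(uw^{j+1})$ for all $j<K$.
\end{definition}

\begin{lemma}\label{lem:relabel}
Let $f$ be a function from infinite words to a finite set.
\begin{itemize}
\item[(1)] If all the sets $f^{-1}(c)$ are $\omega$-regular, then some classifier computes $f$.
\item[(2)] Every classifier computing $f$ can be relabelled in polynomial time so that it computes $f$ with $K$ ranks, where $K$ is the height of one of its strict towers.
\end{itemize}
\end{lemma}

\subsection{Rising and falling formulae}

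Write $w\sqsubseteq w'$ if every finite factor of $w$ occurs infinitely often in $w'$. In a tower we have $w^j\sqsubseteq w^{j'}$ for all $j\le j'$.

\begin{definition}
Let $w\sqsubseteq w'$. A formula $\psi$ \emph{persists} on $(w,w')$ if, for almost every $t$ with $w_t\models\psi$, there is a finite prefix $p$ of $w_t$ such that $\psi$ holds at almost all positions of $w'$ at which $p$ starts. We call $p$ a \emph{witness}. The formula \emph{falls} if it does not persist, and \emph{rises} if $\overline\psi$ falls.
\end{definition}

\begin{example}
Let $w=\{b\}^\omega$, and let $w'$ be a word over $\{b\}$ and $\{c\}$ that contains every finite word over these letters. The formula $b\U c$ is false everywhere on $w$ and true everywhere on $w'$. So it rises, although $b$ and $c$ do not.
\end{example}

The next lemma says that a fall can only originate at an $\R$-formula. We also use its dual, by which a rise can only originate at a $\U$-formula.

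\begin{lemma}\label{lem:fall}
Let $w\sqsubseteq w'$.
\begin{itemize}
\item[(a)] If $w\models\G\F\psi$ and $w'\not\models\G\F\psi$, then $\psi$ falls. If $\psi$ falls, then $w\models\G\F\psi$ and $w'\models\G\F\overline\psi$.
\item[(b)] Constants and literals persist. If $\alpha$ and $\beta$ persist, then so do $\alpha\wedge\beta$, $\alpha\vee\beta$, $\X\alpha$ and $\alpha\U\beta$.
\item[(c)] If $\alpha$ and $\beta$ persist but $\alpha\R\beta$ falls, then $w\models\F\G(\overline\alpha\wedge\beta)$ and $w'\models\G\F\overline\beta$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) A witness occurs infinitely often in $w'$, which gives the first claim. The second is immediate from the definition.

(b) In each case the truth of the formula at $t$ follows from the letter at $t$, or from the truth of $\alpha$ or $\beta$ at finitely many positions $\ge t$. Take a prefix of $w_t$ that covers the witnesses at these positions.

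(c) If $w\not\models\F\G(\overline\alpha\wedge\beta)$, then every position of $w$ satisfying $\alpha\R\beta$ satisfies the stronger formula $\beta\U(\alpha\wedge\beta)$, which persists by (b). If $w'\models\F\G\beta$, then $\alpha\R\beta$ holds at almost all positions of $w'$. In both cases $\alpha\R\beta$ persists. \qed
\end{proof}

\begin{lemma}\label{lem:accept}
Let $(u,w^1,\ldots,w^K)$ be a tower of a DPA for $\varphi$. If $uw^j\models\varphi$ and $uw^{j+1}\not\models\varphi$, then some subformula of $\varphi$ falls on $(w^j,w^{j+1})$.
\end{lemma}

It remains to count falls, which we do in two ways.

\subsection{Counting statuses}

Let $\chi_1,\ldots,\chi_k$ be fixpoint formulae such that all proper fixpoint subformulae of $\chi_i$ occur earlier in the list, and let $\theta_i$ be the top operator of $\chi_i$. The \emph{status} $h(w)\in\Bset^k$ of a word is given by
\[ h_i(w)=[w\models\G\F\chi_i]\ \text{ if }\theta_i=\U,\qquad h_i(w)=[w\models\F\G\chi_i]\ \text{ if }\theta_i=\R. \]
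It does not depend on any finite prefix of $w$.

\begin{lemma}\label{lem:status}
Let $w\sqsubseteq w'$, $g=h(w)$ and $g'=h(w')$. For all $i$,
\begin{equation}\label{eq:adm}
\begin{aligned}
\theta_i=\U \text{ and } g_{<i}\le g'_{<i}\ &\text{ imply }\ g_i\le g'_i,\\
\theta_i=\R \text{ and } g_{<i}\ge g'_{<i}\ &\text{ imply }\ g_i\ge g'_i.
\end{aligned}
\end{equation}
Moreover, if $g\le g'$, then every formula whose $\R$-subformulae are in the list persists.
\end{lemma}
\begin{proof}
Let $i\le k+1$ and $g_{<i}\le g'_{<i}$. We claim that every formula whose $\R$-subformulae are among $\chi_1,\ldots,\chi_{i-1}$ persists. Otherwise take a minimal subformula that falls. By Lemma~\ref{lem:fall}(b) it is an $\R$-formula $\chi_j$ with $j<i$. By Lemma~\ref{lem:fall}(c) we get $g_j=1$ and $g'_j=0$, a contradiction.

For $i=k+1$ the claim is the last assertion. If $\theta_i=\U$, it shows that $\chi_i$ persists, and so $g_i\le g_i'$ by Lemma~\ref{lem:fall}(a). The second implication is the first one applied to the dual formulae. \qed
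\end{proof}

Write $g\prec g'$ if $g$ has the default value at the first coordinate where $g$ and $g'$ differ. This is a linear order. A set $H\subseteq\Bset^k$ is \emph{admissible} if (\ref{eq:adm}) holds for all $g\prec g'$ in $H$ and all $i$. Let $L(\theta)$ be the largest size of an admissible set.

Distinct vectors that satisfy (\ref{eq:adm}) also satisfy $g\prec g'$. So the statuses along a tower never decrease in this order, and they form an admissible set. We get:

\begin{corollary}\label{cor:changes}
In every tower, $h(w^j)\neq h(w^{j+1})$ for at most $L(\theta)-1$ indices $j$.
\end{corollary}

\begin{lemma}\label{lem:count}
Every type $\theta$ of length $k$ satisfies $L(\theta)\le 2^{k/2+12}$. If $k\le3$, then $L(\theta)\le6$.
\end{lemma}

\subsection{Counting along the syntax tree}

The second count uses that $\varphi$ is a tree. There are two ways to bound the rises of $\alpha\U\beta$. We can follow the changes of $\G\F\beta$, which amplifies the count for $\beta$. Or we can follow the changes of $\F\G\alpha$, which amplifies the count for $\alpha$. By always amplifying the smaller operand we obtain a polynomial.

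\begin{lemma}\label{lem:tree}
Let $w^1\sqsubseteq\cdots\sqsubseteq w^K$. Every formula $\psi$ falls on at most $2m(\psi)^2$ of the pairs $(w^j,w^{j+1})$.
\end{lemma}

\begin{theorem}\label{thm:prio}
Let $k=k(\varphi)$ and $m=m(\varphi)$. Every DPA for $\varphi$ can be relabelled in polynomial time into a DPA for $\varphi$ with at most $\min\{8m^3+4,\ 2^{k/2+14}\}$ priorities.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:relabel} yields $2K$ priorities, where $K$ is the height of a strict tower. Let $e$ be the number of indices $j$ such that some subformula of $\varphi$ falls on $(w^j,w^{j+1})$. The truth of $\varphi$ alternates along the tower, so $K\le2e+2$ by Lemma~\ref{lem:accept}.

At each of these indices some $\R$-subformula falls, by Lemma~\ref{lem:fall}(b). Hence $e\le 2m^3$ by Lemma~\ref{lem:tree}. At each of them the status with respect to the fixpoint subformulae of $\varphi$ changes, by Lemma~\ref{lem:status}. Hence $e\le2^{k/2+12}-1$ by Corollary~\ref{cor:changes} and Lemma~\ref{lem:count}. \qed
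\end{proof}

\section{DPAs for words of steps}\label{sec:slaves}

\begin{definition}
A \emph{slave} for a type $\theta$ of length $d$ is a DPA over $\St_d$ with the following property. If the last coordinate of the canonical solution of a word is eventually constant, then the word is accepted iff this constant is $1$.
\end{definition}

Nothing is required on other words. We construct slaves first for dimension at most three, and then by recursion.

\subsection{Three coordinates}

The \emph{status} $h$ of a word of steps is defined as for formulae. If $\theta_i=\U$, then $h_i=1$ iff $x_i(t)=1$ for infinitely many $t$. If $\theta_i=\R$, then $h_i=1$ iff $x_i(t)=1$ for almost all $t$. Here $x$ is the canonical solution.

\begin{lemma}\label{lem:six}
For every type $\theta$ of length $d\le3$ there is a classifier $\Cl_\theta$ over $\St_d$ that computes the status with six ranks.
\end{lemma}
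\begin{proof}
Using the letters $\tau\in\St_d$ as propositions, define inductively for $b\in\Bset$
\begin{equation}\label{eq:chi}
\beta_i^b=\bigvee_{\substack{\tau\in\St_d,\ z\in\Bset^{i-1}\\ \tau(z,b)_i=1}}\Big(\tau\wedge\bigwedge_{j:\,z_j=1}\X\chi_j\Big),\qquad
\chi_i=\begin{cases}\beta_i^1\,\U\,\beta_i^0&\text{if }\theta_i=\U,\\ \beta_i^0\,\R\,\beta_i^1&\text{if }\theta_i=\R.\end{cases}
\end{equation}
Suppose that $\chi_j$ has truth value $x_j(t)$ at every $t$, for all $j<i$. By monotonicity, $\beta_i^b$ holds at $t$ iff $\tau_t(x_{<i}(t+1),b)_i=1$. So $\chi_i$ has truth value $x_i(t)$. The status of the word is therefore its status with respect to $\chi_1,\ldots,\chi_d$.

Languages of formulae are $\omega$-regular \cite{VW94}, so Lemma~\ref{lem:relabel} applies. By Corollary~\ref{cor:changes} and Lemma~\ref{lem:count}, a strict tower has height at most $6$. \qed
\end{proof}

There are finitely many of these classifiers, and we fix them once and for all. For $d\le3$ we obtain a slave $\Sl_\theta$ from $\Cl_\theta$ by replacing rank $\ell$ and colour $h$ by the priority $2\ell-1-h_d$.

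\subsection{Arbitrary dimension}

Let $d>3$ and $\theta=\theta'\theta''$ with $|\theta'|=3$. We need three operations on a step $\tau\in\St_d$.
\begin{itemize}
\item $\tau_{\le3}\in\St_3$ consists of the first three components of $\tau$.
\item For $z\in\Bset^3$, the step $\tau|z\in\St_{d-3}$ maps $y$ to $\tau(z,y)_{>3}$.
\item For $h\in\Bset^3$, call a coordinate $i\le3$ \emph{pinned} if $h_i$ is its default. The step $\tau^h\in\St_d$ applies $\tau$ and then overwrites each pinned coordinate with its default.
\end{itemize}
For a word $\tau_0\tau_1\cdots$ we put $\tau_{[s,t)}=\tau_s\circ\cdots\circ\tau_{t-1}$ and $\tau^h_{[s,t)}=\tau^h_s\circ\cdots\circ\tau^h_{t-1}$.

The next lemma shows that, given the status, the first three coordinates at a position can be computed from a finite part of the future. It also shows that the remaining coordinates can be treated blockwise.

\begin{lemma}\label{lem:resolve}
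Let $x$ be the canonical solution of $\tau_0\tau_1\cdots$, and let $h$ be the status of its first three coordinates. There is $t_0$ such that:
\begin{itemize}
\item[(1)] For every $s\ge t_0$ and almost every $t$, the first three components of $\tau^h_{[s,t)}$ are constant.
\item[(2)] For all $t>s\ge t_0$ we have $\tau^h_{[s,t)}(x(t))=x(s)$.
\item[(3)] Let $t_0\le s_0<s_1<\cdots$ and $\sigma_j=\tau^h_{[s_j,s_{j+1})}\,|\,x_{\le3}(s_{j+1})$. The canonical solution of $\sigma_0\sigma_1\cdots$ for $\theta''$ is $x_{>3}(s_0),x_{>3}(s_1),\ldots$
\end{itemize}
\end{lemma}

The slave runs $\Cl_{\theta'}$ and keeps one \emph{channel} for each rank. A channel takes the last colour announced with its rank as its hypothesis, and cuts the word into blocks. It stores the product $\sigma$ of the last finished block and the product $\rho$ of the current one. When $\rho$ reveals the first three coordinates at the border between them, the channel passes $\sigma$ to its own copy of the smaller slave.

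\begin{definition}\label{def:slave}
Let $\Sl_{\theta''}$ have priorities in $\{0,\ldots,P-1\}$, with $P$ even. A state of $\Sl_\theta$ consists of a state of $\Cl_{\theta'}$ and six channels $(g_\ell,\sigma_\ell,\rho_\ell,q_\ell)$. Here $g_\ell\in\Bset^3$, $\sigma_\ell,\rho_\ell\in\St_d$, and $q_\ell$ is a state of $\Sl_{\theta''}$. Initially $g_\ell=000$, both steps are the identity, and all automata are in their initial states. On a letter $\tau$ the slave proceeds as follows.
\begin{itemize}
\item[(i)] $\Cl_{\theta'}$ reads $\tau_{\le3}$ and emits a rank $\ell$ and a colour $h$. Put $g_\ell:=h$.
\item[(ii)] For each of the six channels $j$, put $\rho_j:=\rho_j\circ\tau^{g_j}$.
\item[(iii)] If the first three components of $\rho_\ell$ are constant, with value $z$, then channel $\ell$ \emph{fires}. Its copy of $\Sl_{\theta''}$ reads $\sigma_\ell|z$, updating $q_\ell$ and emitting a priority $p$. Then put $\sigma_\ell:=\rho_\ell$ and reset $\rho_\ell$ to the identity. If the channel does not fire, let $p=P-1$.
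\item[(iv)] The priority of the transition is $(\ell-1)P+p$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:slave}
For every type $\theta$ of length $d\geq 1$, the automaton $\Sl_\theta$ is a slave for $\theta$ with $2^{O(2^d/\sqrt d)}$ states.
\end{theorem}

With a channel for each of the eight statuses, the analysis would only give the exponent $O(\sqrt d\,2^d)$. The saving of two channels in Lemma~\ref{lem:six} is what makes the bound optimal.

\section{DPAs for Arbitrary Formulae}\label{sec:main}

A slave ignores finite prefixes. The master turns the truth of $\varphi$ at position $0$ into a coordinate that is constant over time, which a slave can then evaluate. Fix $\varphi$, and let $n$, $\theta$ and $\tau_\nu$ be as in Lemma~\ref{lem:af}.

\subsection{Master Transition System}

\begin{definition}
The states of the \emph{master} $\M(\varphi)$ are the initial state $\varphi$ and the monotone functions $\Bset^n\to\Bset$. On a letter $\nu$ it moves from $\varphi$ to $\aft(\varphi,\nu)$, and from a function $f$ to $f\circ\tau_\nu$.
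\end{definition}

Let $f_t$ be the state reached after $t\ge1$ letters of $w$. By Lemma~\ref{lem:af} and induction on $t$,
\begin{equation}\label{eq:master}
f_t(x(t))=[w\models\varphi].
\end{equation}

\subsection{The DPA $\A(\varphi)$}

We compose $\M(\varphi)$ with the slave for the type $\theta\U$ of length $n+1$. When the master reads $\nu$ and enters $f$, the slave reads the step
\[ y\ \mapsto\ \big(\tau_\nu(y_{\le n}),\ f(y_{\le n})\big) \]
and supplies the priority. The automaton $\A(\varphi)$ is the reachable part of this composition, relabelled by Theorem~\ref{thm:prio}.

\begin{theorem}\label{thm:main}
Let $\varphi$ be a formula with $n=n(\varphi)\ge1$, $k=k(\varphi)$ and $m=m(\varphi)$. Then $\Lang(\A(\varphi))=\Lang(\varphi)$, and $\A(\varphi)$ has $2^{O(2^n/\sqrt n)}$ states and at most
\[ \min\{8m^3+4,\ 2^{k/2+14}\} \]
priorities. The constant in the exponent depends neither on $\varphi$ nor on $Ap$.
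\end{theorem}
\begin{proof}
On a word $w$, the canonical solution of the steps read by the slave is $\big(x(t),f_{t+1}(x(t+1))\big)$. By (\ref{eq:master}) its last coordinate is constantly $[w\models\varphi]$. So the composition recognizes $\Lang(\varphi)$. The master has $\Ded(n)+1$ states, and the bounds follow from (\ref{eq:steps}) and Theorems~\ref{thm:slave} and~\ref{thm:prio}. \qed
\end{proof}

A parity condition is a Rabin condition with one pair for each even priority. So the same bounds hold for the states and pairs of deterministic Rabin and generalized Rabin automata. The construction takes time polynomial in the bound on states, the length of $\varphi$, and the size of the alphabet.

\section{Very Weak Alternating Automata}\label{sec:vwaa}

An alternating B\"uchi automaton is \emph{very weak} if its states can be ordered as $q_1,\ldots,q_n$ so that $\delta(q_i,\nu)$ is a positive Boolean combination of $q_1,\ldots,q_i$.

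\begin{corollary}
Every very weak alternating automaton with $n$ states has an equivalent DPA with $2^{O(2^n/\sqrt n)}$ states and $O(2^{n/2})$ priorities.
\end{corollary}
\begin{proof}
Let $\tau_\nu(x)_i$ be the value of $\delta(q_i,\nu)$ under $x$. Let $\theta_i=\R$ if $q_i$ is accepting, and $\theta_i=\U$ otherwise. Every infinite branch of a run eventually stays in one state, so the values $x_i(t)=[w_t\text{ is accepted from }q_i]$ form the canonical solution. We use the construction of Section~\ref{sec:main}, with the master starting at the initial condition.

Now write (\ref{eq:chi}) with the letters $\nu$ in place of the steps $\tau_\nu$. The language is a positive Boolean combination of $\chi_1,\ldots,\chi_n$, which is a formula with at most $n$ fixpoint subformulae. So Theorem~\ref{thm:prio} applies. \qed
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
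Let $r\ge1$.
\begin{itemize}
\item[(1)] There is a formula of length $O(r)$ with $r+1$ temporal operators for which every deterministic Muller automaton, and so every deterministic parity or generalized Rabin automaton, has at least $2^{\binom{r}{\lfloor r/2\rfloor}}=2^{\Omega(2^r/\sqrt r)}$ states.
\item[(2)] There is a formula with at most $2r$ temporal subformulae and $O(r^2)$ distinct subformulae for which every DPA has at least $2^r$ priorities, and every deterministic generalized Rabin automaton has at least $2^{r-1}$ pairs.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Take $\F\big(b\wedge\bigwedge_{i=1}^r(\neg a_i\vee\F(e\wedge a_i))\big)$. For a family $\mathcal Z$ of $\lfloor r/2\rfloor$-element subsets of $\{a_1,\ldots,a_r\}$, let $u_{\mathcal Z}$ list the letters $Z\cup\{b\}$ with $Z\in\mathcal Z$. For a subset $Y$ of the same size, the word $u_{\mathcal Z}\,(Y\cup\{e\})\,\emptyset^\omega$ satisfies the formula iff $Y\in\mathcal Z$. So different families lead to different states.

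(2) Read a letter over $c_1,\ldots,c_r$ as a binary number, with $c_1$ the most significant bit. Define
\[ \gamma_i=c_i\wedge\bigwedge_{j<i}(c_j\vee\G\overline{\gamma_j}),\qquad\varphi=\G\F\gamma_r. \]
The temporal subformulae are $\varphi$, $\F\gamma_r$, and some of $\F\gamma_j$ and $\G\overline{\gamma_j}$ for $j<r$.

Let $M$ be the largest letter occurring infinitely often in $w$. We show by induction that $w\models\G\F\gamma_i$ iff $M_i=1$. At a late position the letter $\nu$ is numerically at most $M$. By induction, $\gamma_i$ holds there iff $\nu_i=1$ and $\nu_j\ge M_j$ for all $j<i$. These conditions force $\nu_{<i}=M_{<i}$ and $M_i=1$. Conversely, if $M_i=1$, then $\nu=M$ satisfies them. So $\varphi$ says that $M$ is odd.

In a deterministic automaton for $\varphi$, choose reachable sets of states $Q_{2^r-1}\supseteq\cdots\supseteq Q_0$ such that $Q_j$ is a bottom strongly connected component for the letters $\le j$. Let $C_j$ be the set of transitions that leave states of $Q_j$ on these letters. Then $C_0\subset\cdots\subset C_{2^r-1}$, and $C_j$ is accepting iff $j$ is odd. In a DPA the least priorities of the $C_j$ are therefore all different. A generalized Rabin pair that accepts two of the $C_j$ accepts all those in between, so each odd $j$ needs its own pair. \qed
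\end{proof}

Both formulae are $\X$-free fixpoint formulae, so they have very weak alternating automata with one state per temporal subformula. The bounds of Section~\ref{sec:vwaa} are thus optimal as well. Part (2) is consistent with the cubic bound because its formula shares subformulae. In fact, Theorem~\ref{thm:prio} shows that every equivalent formula has a syntax tree of size $2^{\Omega(r)}$.

\section{Conclusions}

We have determined the worst-case size of deterministic automata for formulae with $n$ temporal subformulae: $2^{\Theta(2^n/\sqrt n)}$ states and $\Theta(2^{n/2})$ priorities. One automaton attains both bounds. In terms of the length of the formula, the number of priorities is polynomial, and this applies to the DPAs produced by any translation once they are relabelled.

The degree of this polynomial remains open. It is at most three, and the formulae $\bigvee_{j}(\G\F a_j\wedge\F\G b_j)$ show that it is at least one \cite{Wag79}. We have not optimized the constants or implemented the construction, and we make no claim about its performance on formulae met in practice.

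\appendix

\section{Proofs of Section~\ref{sec:prio}}

\proofof{Lemma~\ref{lem:relabel}}
(1) Every $\omega$-regular language has a deterministic Muller automaton \cite{McN66}. In the product of such automata for the sets $f^{-1}(c)$, the set of states visited infinitely often determines $f(w)$. We add a latest appearance record \cite{GH82}, that is, a list of the $N$ states of the product. When the state in position $p$ is entered, we move it to the front. We emit the rank $N+1-p$ and the colour determined by the set of the first $p$ entries (any colour if it determines none). If $I$ is the set of states visited infinitely often, then eventually $I$ occupies the first $|I|$ positions and $p\le|I|$, with equality infinitely often. So this classifier computes $f$.

(2) A \emph{cycle} is the set of transitions of a nonempty, reachable, closed path. Every cycle $S$ is the set of transitions taken infinitely often on some word. Hence the transitions of least rank in $S$ have a common colour $\mathit{col}(S)$, and $f(w)=\mathit{col}(S)$ for every such word $w$.

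We build a forest. Its roots are the maximal cycles. The children of $S$ are the maximal cycles that remain in $S$ after its transitions of least rank are deleted. Distinct roots are disjoint, and so are distinct children of a node. The forest can thus be computed in polynomial time. Let the \emph{level} of $S$ be one plus the number of changes of $\mathit{col}$ on the path from the root to $S$. We relabel each transition with the level and the colour of the deepest node containing it. Transitions on no cycle get rank $1$.

Let $C$ be the set of transitions taken infinitely often on $w$, and let $S$ be the deepest node containing $C$. Then $C$ contains a transition of least old rank in $S$, since otherwise it would lie in a child of $S$. So $f(w)=\mathit{col}(S)$, and this transition receives the level of $S$. Every transition of $C$ is labelled by $S$ or by a descendant of $S$. A descendant has at least the level of $S$, and has the same colour if it has the same level. So the new labelling computes $f$.

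Let $K$ be the largest level. On a path to a node of level $K$, pick one node of each level. This gives cycles $C_1\subset\cdots\subset C_K$ in which neighbours have different colours. Let $u$ lead to a state $q$ on $C_1$, and let $v_j$ label a closed path from $q$ whose set of transitions is $C_j$. In the resulting tower $f(uw^j)=\mathit{col}(C_j)$, so it is strict. \qed

\proofof{Lemma~\ref{lem:accept}}
Suppose that all subformulae persist on $(w^j,w^{j+1})$. Call a position of these words a \emph{border} if one of the concatenated words $v_i$ starts there. Choose a border $t$ of $w^j$ so late that every subformula true on $y=w^j_t$ has a witness at $t$. Let $p$ be a prefix of $y$ that ends at a border and extends all these witnesses. Then $p$ starts at infinitely many borders of $w^{j+1}$. For a late such border $t'$, every subformula true on $y$ is true on $y'=w^{j+1}_{t'}$.

By the expansion laws and structural induction, this relation between two words is preserved when the same letter is prepended to both. Hence $uy\models\varphi$ implies $uy'\models\varphi$. The prefixes removed from $w^j$ and $w^{j+1}$ are loops at the state reached by $u$. So the DPA accepts $uy$ iff it accepts $uw^j$, and it accepts $uy'$ iff it accepts $uw^{j+1}$. This contradicts the assumption. \qed

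\proofof{Lemma~\ref{lem:count}}
Let $H$ be admissible. Its projection $H_i$ to the first $i$ coordinates is admissible, and so is the set of continuations in $H$ of any fixed prefix. Therefore
\begin{equation}\label{eq:submult}
L(\theta\theta')\le L(\theta)L(\theta').
\end{equation}

Call a set of vectors \emph{ascending} if $g\prec g'$ implies $g\le g'$ for its elements, and \emph{descending} if it implies $g\ge g'$. Let $L_i=|H_i|$. Let $A_i$ and $D_i$ be the least numbers of ascending and of descending sets that cover $H_i$. Then $A_0=D_0=L_0=1$ and $A_i,D_i\le L_i$. We claim:
\begin{equation}\label{eq:rec}
\begin{aligned}
&\text{if }\theta_{i+1}=\U\text{, then}&& A_{i+1}\le A_i,&& D_{i+1}\le2D_i,&& L_{i+1}\le L_i+A_i;\\
&\text{if }\theta_{i+1}=\R\text{, then}&& A_{i+1}\le2A_i,&& D_{i+1}\le D_i,&& L_{i+1}\le L_i+D_i.
\end{aligned}
\end{equation}

Let $\theta_{i+1}=\U$. By (\ref{eq:adm}), the preimage in $H_{i+1}$ of an ascending set is ascending. At most one element of such a set has two preimages: if $g\prec g'$ both had, then $(g,1)$ and $(g',0)$ would violate (\ref{eq:adm}). The preimage of a descending set splits, according to the last bit, into two descending sets. This proves the first line, and the second is dual.

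By duality, assume $\theta_1=\U$. Then $(A_2,D_2,L_2)$ is at most $(1,3,3)$ if $\theta_2=\U$, and at most $(2,2,4)$ if $\theta_2=\R$. In both cases $L_3\le6$.

For the general bound, let $u_i$ and $r_i$ be the numbers of $\U$'s and $\R$'s among the first $i$ entries of $\theta$. By (\ref{eq:rec}), $A_i\le2^{r_i}$ and $D_i\le2^{u_i}$. We first treat two special cases.

\smallskip\noindent\textbf{Case 1:} $|u_i-r_i|<22$ for all $i\le k$. Then
\[ L_k\le1+\sum_{i<k}2^{(i+21)/2}\le2^{k/2+12}. \]

\noindent\textbf{Case 2:} $|u_i-r_i|<22$ for all $i<k$, and $|u_k-r_k|=22$. We show $L_k\le2^{k/2}$. By duality, assume $u_k-r_k=22$. Let $T_s$ be the first $i$ with $u_i-r_i=s$, so that $T_0=0$ and $T_{22}=k$. Fix $s<22$ and put $T=T_s$, $T'=T_{s+1}$. The stretch of entries $T+1,\ldots,T'$ contains some number $e$ of $\R$'s, and $e+1$ $\U$'s.

The $j$th $\R$ of the stretch is preceded in it by at most $j-1$ $\U$'s, so it increases $L_i$ by at most $2^{j-1}D_T\le2^{j-1}L_T$. At most $44$ $\U$'s of the stretch come after exactly $j$ of its $\R$'s, and each of them increases $L_i$ by at most $2^{r_T+j}$. Summing up,
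\[ L_{T'}\le2^eL_T+88\cdot2^{r_T+e},\qquad\text{that is,}\qquad L_{T'}/2^{r_{T'}}\le L_T/2^{r_T}+88. \]
Hence $L_k\le(1+22\cdot88)\,2^{r_k}\le2^{r_k+11}=2^{k/2}$.

\smallskip
Every type is a concatenation of types as in Case 2, followed by one, possibly empty, as in Case 1. Now apply (\ref{eq:submult}). \qed

\proofof{Lemma~\ref{lem:tree}}
We call the pair $(w^j,w^{j+1})$ \emph{move} $j$. Let $\Up(\psi)$ and $\Dn(\psi)$ be the sets of moves at which $\psi$ rises and falls. A \emph{guess} $\lambda$ labels each move with $\uparrow$ or $\downarrow$. A move is a \emph{hit} for $\psi$ if it is labelled $\uparrow$ and lies in $\Up(\psi)$, or is labelled $\downarrow$ and lies in $\Dn(\psi)$. A \emph{switch} is a pair of consecutive moves with different labels. Put
\[ \mathit{score}_\psi(\lambda)=2\cdot\#\text{hits}-\#\text{switches},\qquad c(\psi)=\max_\lambda\mathit{score}_\psi(\lambda). \]
Clearly $c(\overline\psi)=c(\psi)$. The two constant guesses show that
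\begin{equation}\label{eq:const}
2|\Up(\psi)|\le c(\psi)\qquad\text{and}\qquad2|\Dn(\psi)|\le c(\psi).
\end{equation}
So it suffices to prove $c(\psi)\le4m(\psi)^2$. We use Lemma~\ref{lem:fall} and its dual throughout.

Constants and literals have $c=0$, and $c(\X\alpha)\le c(\alpha)$. For a binary operator we show
\begin{equation}\label{eq:both}
c(\psi)\le c(\alpha)+3c(\beta)+\varepsilon\qquad\text{and}\qquad c(\psi)\le c(\beta)+3c(\alpha)+\varepsilon,
\end{equation}
where $\alpha$ and $\beta$ are the operands, $\varepsilon=0$ for $\wedge,\vee$, and $\varepsilon=4$ for $\U,\R$. The bound then follows by induction. Indeed, we apply the inequality that triples the operand with the smaller $m$, and use $m_1^2+3m_2^2\le(m_1+m_2)^2$ for $m_1\ge m_2$. The term $\varepsilon=4$ is covered by the additional occurrence of $\U$ or $\R$.

\smallskip\noindent\textbf{Case} $\psi=\alpha\wedge\beta$ or $\psi=\alpha\vee\beta$. A hit for $\psi$ is a hit for $\alpha$ or lies in $\Up(\beta)\cup\Dn(\beta)$. So $c(\psi)\le c(\alpha)+2c(\beta)$ by (\ref{eq:const}). The other inequality is symmetric.

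\smallskip\noindent\textbf{Case} $\psi=\alpha\U\beta$, first inequality. Let $b_j=[w^j\models\G\F\beta]$, and call $j$ \emph{flat} if $w^j\models\F\G\alpha$. We have $\Dn(\psi)\subseteq\Dn(\alpha)\cup\Dn(\beta)$. By the dual of Lemma~\ref{lem:fall}(c),
\begin{equation}\label{eq:up}
\Up(\psi)\subseteq\Up(\alpha)\cup\Up(\beta)\cup\{j\mid j\text{ is flat},\ b_j=0,\ b_{j+1}=1\}.
\end{equation}
The sequence $b_j$ goes from $1$ to $0$ only at moves of $\Dn(\beta)$. So the last set has at most $|\Dn(\beta)|+1$ elements, and
\[ c(\psi)\le c(\alpha)+2|\Up(\beta)|+4|\Dn(\beta)|+2\le c(\alpha)+3c(\beta)+2. \]

\noindent\textbf{Case} $\psi=\alpha\U\beta$, second inequality. For every maximal interval $[p,q]$ of flat indices, call the set of moves $j$ with $p-1\le j\le q$ a \emph{zone}. Zones are pairwise disjoint. Let $Z$ be their union and $N$ their number. If $p>1$, then $\alpha$ rises at move $p-1$ by the dual of Lemma~\ref{lem:fall}(a). Hence
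\begin{equation}\label{eq:zones}
N\le|\Up(\alpha)\cap Z|+1.
\end{equation}

If $j$ is flat, then $\psi$ has truth value $b_j$ at almost all positions of $w^j$. By Lemma~\ref{lem:fall}(a) and its dual, a rise of $\psi$ at move $j$ requires $b_j=0$ if $j$ is flat, and $b_{j+1}=1$ if $j+1$ is flat. A fall requires the opposite values. Conversely, between consecutive flat indices a change of $b_j$ from $0$ to $1$ is a rise of $\psi$, and a change from $1$ to $0$ is a fall. Every move in a zone has a flat end. It follows that within a zone no move is both a rise and a fall of $\psi$, and that rises and falls alternate.

Fix a guess $\lambda$. Consider a zone with $f$ falls of $\psi$, and so with at most $2f+1$ rises and falls together. Let $\lambda$ have $s$ switches inside the zone. They cut it into $s+1$ pieces with constant label. By alternation, a piece with $e$ rises and falls contains at most $(e+1)/2$ hits. So the hits and switches inside the zone contribute at most
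\[ (2f+1)+(s+1)-s=2f+2 \]
to the score.

Let $\lambda'$ be $\downarrow$ on $Z$ and agree with $\lambda$ elsewhere. Under $\lambda'$ the inside of the zone contributes exactly $2f$, and at most two switches are added at its ends. Thus
\[ \mathit{score}_\psi(\lambda)\le\mathit{score}_\psi(\lambda')+4N. \]

A move $j\notin Z$ is not flat. So by (\ref{eq:up}), each hit of $\lambda'$ for $\psi$ is a hit for $\beta$, or lies in $\Dn(\alpha)$, or lies in $\Up(\alpha)\setminus Z$. With (\ref{eq:zones}) and (\ref{eq:const}) we get
\begin{align*}
\mathit{score}_\psi(\lambda)&\le c(\beta)+2|\Dn(\alpha)|+2|\Up(\alpha)\setminus Z|+4|\Up(\alpha)\cap Z|+4\\
&\le c(\beta)+3c(\alpha)+4.
\end{align*}

\noindent\textbf{Case} $\psi=\alpha\R\beta$. Apply the previous two cases to $\overline\psi=\overline\alpha\,\U\,\overline\beta$. This completes the proof of (\ref{eq:both}). \qed

\section{Proofs of Section~\ref{sec:slaves}}

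\proofof{Lemma~\ref{lem:resolve}}
By the definition of the status, a pinned coordinate has its default value at almost all times. Choose $t_0$ so that this holds for all pinned coordinates from $t_0$ on. Then $x(t)=\tau^h_t(x(t+1))$ for $t\ge t_0$, which gives (2).

(1) We show by induction on $i\le3$ that, for every $s\ge t_0$ and almost every $t$, the first $i$ components of $\tau^h_{[s,t)}$ are constant. By (2) their value is then $x_{\le i}(s)$. There is nothing to show for $i=0$. If $i$ is pinned, then the $i$th component is constant by construction.

If $i$ is not pinned, then $x_i$ differs from its default infinitely often, so some time $r\ge s$ sets $i$. For almost every $t$, the first $i-1$ components of $\tau^h_{[r+1,t)}$ are constantly $x_{<i}(r+1)$. As $r$ sets $i$, the first $i$ components of $\tau^h_{[r,t)}$ are constant. The same holds for $\tau^h_{[s,t)}=\tau^h_{[s,r)}\circ\tau^h_{[r,t)}$, because the first $i$ components of a step depend only on the first $i$ coordinates.

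(3) Apply $\tau^h_{[s_j,s_{j+1})}$ to a vector that begins with $x_{\le3}(s_{j+1})$. The intermediate vector at time $t$ begins with $x_{\le3}(t)$, so the overwriting has no effect. Hence $\sigma_j=\tau_{[s_j,s_{j+1})}\,|\,x_{\le3}(s_{j+1})$, and the given sequence is a solution.

Fix $i>3$, and fix the coordinates below $i$ to their values in $x$. The map that $\sigma_j$ induces on coordinate $i$ is the composition of the maps induced by the $\tau_t$ with $s_j\le t<s_{j+1}$. It is the identity only if all of these are. So if no $\sigma_{j'}$ with $j'\ge j$ sets the coordinate, then no time $t\ge s_j$ does, and $x_i(s_j)$ is the default. The solution is therefore canonical. \qed

\proofof{Theorem~\ref{thm:slave}}
We first prove correctness, by induction on $d$. If the last coordinate is eventually constant, then its status is that constant, whatever its type. This settles the case $d\le3$.

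Let $d>3$, and let $\tau_0\tau_1\cdots$ have the canonical solution $x$, with $x_d(t)=b$ for almost all $t$. The first three coordinates of $x$ form the canonical solution of the word read by $\Cl_{\theta'}$. Let $h$ be their status and $\ell$ the dominant rank, and take $t_0$ from Lemma~\ref{lem:resolve}. By Lemma~\ref{lem:six} there is $t_1\ge t_0$ after which $g_\ell=h$ and no rank below $\ell$ is emitted.

Channel $\ell$ fires infinitely often. Otherwise there are $s\ge t_1$ and a step $\rho$ such that $\rho_\ell=\rho\circ\tau^h_{[s,t)}$ after $t$ letters, for all $t>s$. By Lemma~\ref{lem:resolve}(1), the first three components of $\rho_\ell$ are then constant for almost all $t$. Since the rank $\ell$ is emitted infinitely often, the channel does fire again, a contradiction.

Let $s_0<s_1<\cdots$ be the numbers $t>t_1$ such that channel $\ell$ fires on the letter $\tau_{t-1}$. At the firing that corresponds to $s_{j+2}$ we have
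\[ \sigma_\ell=\tau^h_{[s_j,s_{j+1})}\qquad\text{and}\qquad\rho_\ell=\tau^h_{[s_{j+1},s_{j+2})}. \]
By Lemma~\ref{lem:resolve}(2), the value $z$ of the firing is $x_{\le3}(s_{j+1})$. So, apart from a finite prefix, the copy of $\Sl_{\theta''}$ in channel $\ell$ reads the word of Lemma~\ref{lem:resolve}(3).

A suffix of a canonical solution is the canonical solution of the corresponding suffix. Hence the last coordinate of the canonical solution of the word read by the copy is eventually $b$. By induction, the least priority $p$ that the copy emits infinitely often is even iff $b=1$. The least priority that $\Sl_\theta$ emits infinitely often is $(\ell-1)P+p$, which has the same parity.

It remains to count states. Let $N_d$ be the largest size of $\Sl_\theta$ for $|\theta|=d$, and let $c$ be the largest size of the classifiers of Lemma~\ref{lem:six}. Then $N_d\le c$ for $d\le3$, and
\[ N_d\le c\,\big(8\,|\St_d|^2N_{d-3}\big)^6\qquad\text{for }d>3. \]
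By (\ref{eq:steps}) there is a constant $C$ with $\log N_d\le6\log N_{d-3}+C\,2^d/\sqrt d$ for $d>3$, and $\log N_d\le C\,2^d/\sqrt d$ for $d\le3$. For $d-3j\ge1$ we have $d/(d-3j)\le3j+1$. Therefore
\[ \log N_d\le C\sum_{0\le j<d/3}6^j\frac{2^{d-3j}}{\sqrt{d-3j}}\le C\,\frac{2^d}{\sqrt d}\sum_{j\ge0}\Big(\frac34\Big)^j\sqrt{3j+1}=O\Big(\frac{2^d}{\sqrt d}\Big), \]
as claimed. \qed

\end{document}
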